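# The exact Cheeger constant and the fluctuations of the spectral gap of random simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fountoulakis and Przykucki proved that, for $np=\alpha d\log n$ with $\alpha>1$ fixed, the spectral gap $\lambda$ and the Cheeger constant $h$ of the $d$-dimensional Linial–Meshulam complex are within $O(\sqrt{\log n})$ of the minimum codegree $\delta$. We prove that for $d\ge2$, with high probability, simultaneously for all $p$ bounded away from $1$,
$$h=\frac{n}{n-d}\,\delta,\qquad \lambda=\delta-(1+o(1))\frac{d(1-p)\delta}{(n-d)p-\delta}.$$
We also determine the asymptotic law of $\lambda$, from the critical window for cohomological connectivity up to constant $p$.

## 1. Introduction

Fix $d\ge2$. A *ridge* is a $d$-subset of $[n]$, and a *cell* is a $(d+1)$-subset. Give the cells independent uniform labels in $[0,1]$. The complex $Y_p$ consists of the complete $(d-1)$-skeleton and the cells with label at most $p$. Thus $Y_p$ is the Linial–Meshulam complex $Y(n,p;d)$.

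The degree of a ridge is the number of cells of $Y_p$ containing it. Let $\delta=\delta_1\le\delta_2\le\cdots$ be the degrees. Two ridges are *adjacent*, written $\sigma\sim\tau$, if their union is a cell of $Y_p$. Distances between ridges refer to this adjacency.

Fix orientations, and let $b_\rho$ be the boundary of the cell $\rho$, a vector indexed by ridges. The upper Laplacian is $L=\sum_{\rho\in Y_p}b_\rho b_\rho^{\mathsf T}$. Let $\lambda=\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues on the space $\mathcal Z$ of $(d-1)$-cycles. The Cheeger constant is
$$h=\min\frac{n\,e(A_0,\dots,A_d)}{|A_0|\cdots|A_d|}.$$
The minimum is over partitions of $[n]$ into $d+1$ nonempty parts, and $e$ counts the cells of $Y_p$ with one vertex in each part.

We write
$$\ell=\log n,\quad m=n-d,\quad \mu=mp,\quad N=\binom nd,\quad \nu_k=N\,\mathbb P(\mathrm{Bin}(m,p)=k),$$
and use $\nu_{<k}$, $\nu_{\le k}$ for the partial sums. The standard normal distribution function is $\Phi$, and "w.h.p." means with probability tending to $1$.

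### Previous results

Parzanchevski, Rosenthal and Tessler [13] proved that $\lambda\le h$. To my knowledge, the sharpest estimates for $Y_p$ are those of Fountoulakis and Przykucki [5]. Let $np=\alpha d\ell$ with $\alpha>1$ fixed, and let $a\in(0,1)$ solve $\alpha(1-a+a\log a)=1$. They showed that w.h.p.
$$\delta-C\sqrt\ell\le\lambda\le h\le\tfrac n{n-d}\,\delta,\qquad |\delta-anp|\le C\sqrt\ell. \tag{1}$$
(Their arXiv version omits the factor $n/(n-d)$.) They asked for an extension to $np=d\ell+\omega(1)$.

Hoffman, Kahle and Paquette [8] proved a hitting-time theorem for rational cohomology, which says that $\lambda$ and $\delta$ w.h.p. become positive together. The normalized Laplacian and the adjacency matrix are treated in [7, 8, 9]. Dong [4] found the global eigenvalue distribution of $L$ for fixed $p$.

For graphs, the analogue of (1) for $\lambda$ is in [10]; see also Rivier's thesis [14]. Campbell, Luh and O'Rourke [3] recently proved a Gumbel law for the spectral gap of $G(n,p)$ with $p$ fixed. Benjamini, Haber, Krivelevich and Lubetzky [2] showed that the edge expansion of the random graph process equals the minimum degree while the latter is $o(\log n)$. The present paper concerns only $d\ge2$.

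### New results

**Theorem 1 (the whole process).** Fix $\kappa\in(0,1)$ and a sequence $J=n^{o(1)}$. W.h.p. the following hold simultaneously for all $p\in[0,1-\kappa]$.

(a) We have $h=\frac n{n-d}\delta$. If $\delta\ge1$, every minimizing partition has $d$ singleton parts.

(b) Let $j\le J$. If $\delta_j=0$, then $\lambda_j=0$. Otherwise
$$\lambda_j=\delta_j-(1+o(1))\frac{d(1-p)\delta_j}{\mu-\delta_j},$$
where the $o(1)$ is uniform in $p$ and $j$.

For $\mu=O(\ell)$ we go further. For $1\le k<\mu$ and a ridge $\sigma$ of degree $k$, put
$$\Lambda_k=k-\frac{dk}{\mu-k}-\frac{dk\mu}{(\mu-k)^3},\qquad \gamma_k=\frac{\sqrt{dk\mu}}{(\mu-k)^2},\qquad Z_\sigma=\frac{\sum_{\tau\sim\sigma}(\deg\tau-1-\mu)}{\sqrt{dk\mu}}.$$

**Theorem 2 (sparse regime).** Fix $K$, and let $p=p(n)$ satisfy $d\ell-K\le\mu\le K\ell$. W.h.p., either $\delta=\lambda=0$ or
$$\lambda=\Lambda_\delta+\gamma_\delta\Big(\min_{\deg\sigma=\delta}Z_\sigma+O(\ell^{-1/3})\Big). \tag{2}$$
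Moreover, uniformly in integers $1\le k<\mu$ and real $y$,
$$\mathbb P(\delta=k,\ \lambda\le\Lambda_k+\gamma_ky)=e^{-\nu_{<k}}\big(1-e^{-\nu_k\Phi(y)}\big)+o(1). \tag{3}$$

**Theorem 3 (dense regime).** Suppose $\mu/\ell\to\infty$ and $p\le1-\kappa$. Let $k_0$ be the least $k$ with $\nu_{\le k}\ge1$, and let $\beta=\sqrt{2d\ell/(\mu(1-p))}$. For fixed $r$, the vector $(\beta(\lambda_j-k_0))_{j\le r}$ converges in law to the $r$ lowest points of a Poisson process of intensity $e^{x+d}\,\mathrm dx$. In particular,
$$\mathbb P(\beta(\lambda-k_0)>x)\to\exp(-e^{x+d}).$$

Part (i) of the next corollary sharpens (1) in its own range. Parts (ii) and (iii), together with Theorems 1 and 2, answer the question of [5] for $\lambda$ and $h$.

**Corollary 4.**

(i) In the setting of (1), $h-\lambda\to da/(1-a)$ in probability. Each of $\lambda,h,\delta$ equals
$$anp+\frac{\log\log n}{2\log(1/a)}+O_{\mathbb P}(1).$$

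(ii) Fix $k\ge1$. At the first moment when $\delta=k$, w.h.p. $h=kn/(n-d)$ and $\lambda=k-(1+o(1))k/\log n$.

(iii) Let $\mu=\log N+x$ with $x$ fixed, and define $b\sim\sqrt{2\log\log n}$ by $\Phi(-b)=e^x/(d\ell)$. Then $\mathbb P(\lambda>0)\to\exp(-e^{-x})$. Conditionally on $\lambda>0$,
$$\lambda=1-\frac1\ell-\frac{b+\mathcal G_n/b}{d\,\ell^{3/2}},\qquad\text{where }\ \mathbb P(\mathcal G_n\le z\mid\lambda>0)\to\exp(-e^{-z}).$$

**Method.** Ridges of nearly minimal degree are pairwise disjoint throughout the process. This forces the optimal partitions to be trivial. It also makes the Schur complement onto these ridges almost diagonal.

The principle that extreme degrees govern extreme eigenvalues is familiar for graphs [1, 3, 10]. We also use Garland's decomposition into links [6], as in [5, 7], the test cycle of [13], and a Poisson tree approximation as in [12].

**Conventions.** Put $T=\sqrt{\mu\ell}$. We always assume that $p\le1-\kappa$ and $n$ is large, and estimates are uniform in $p$. The constants $c_0,C_0,C_1$ depend only on $d$ and $\kappa$. Implied constants may depend on all fixed parameters.

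## 2. Preliminaries

### The centred Laplacian

Let $P$ be the orthogonal projection onto $\mathcal Z$, and let $Q=I-P$. The Laplacian of the complete complex is
$$\sum_{\text{all }\rho}b_\rho b_\rho^{\mathsf T}=nP \tag{4}$$
(see [7, Lemma 8]). Hence $Q_{\sigma\sigma}=d/n$. Bounding a principal submatrix of $Q$ by its trace gives
$$\|Qf\|^2\le \frac dn\,|\operatorname{supp}f|\,\|f\|^2. \tag{5}$$

Write
$$X=L-npP=V+W.$$
Here $V$ is diagonal, with $V_\sigma=\deg\sigma-\mu$. The entry $W_{\sigma\tau}$ equals $\pm(\mathbf 1_{\sigma\cup\tau\in Y_p}-p)$ if $|\sigma\cap\tau|=d-1$, and is zero otherwise.

The matrix $X$ vanishes on $\mathcal Z^\perp$. So if its $j$th smallest eigenvalue is negative, that eigenvalue equals $\lambda_j-np$.

### Binomial estimates

**(B1)** For distinct ridges $\sigma_1,\dots,\sigma_r$,
$$\mathbb P(\deg\sigma_i\le k\text{ for all }i)\le\kappa^{-r^2}\,\mathbb P(\deg\sigma_1\le k)^r.$$
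To see this, discard the fewer than $r$ cells that each ridge shares with the others. The remaining counts are independent, and $(1-p)^s\,\mathbb P(\mathrm{Bin}(m-s,p)\le k)\le\mathbb P(\mathrm{Bin}(m,p)\le k)$.

**(B2)** At least $\nu_{\le k}/2$ ridges have degree at most $k$, except with probability $O(1/\nu_{\le k}+1/n)$.

Indeed, two degrees are independent unless the ridges share $d-1$ vertices. By (B1), the variance of the count is at most $\nu_{\le k}+O(\nu_{\le k}^2n/N)$. Now apply Chebyshev's inequality.

**(B3)** If $\mu\ge\ell$, $\xi$ is binomial, and $y,z>0$, then
$$\mathbb P(|\xi-\mathbb E\xi|\ge yT)\le2\exp\big(-zy\ell+e^zz^2\ell\,\mathbb E\xi/\mu\big).$$
This follows from $\mathbb Ee^{\pm s(\xi-\mathbb E\xi)}\le\exp(e^ss^2\,\mathbb E\xi)$ with $s=z\ell/T\le z$.

**(B4)** For $0\le t\le\mu$, let
$$\mathcal I(t)=(\mu-t)\log\frac{\mu-t}\mu+(m-\mu+t)\log\frac{m-\mu+t}{m-\mu}.$$
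For $\mu\ge1$ and integers $0\le k\le\mu$, Chernoff's bound and Stirling's formula give
$$\mathbb P(V_\sigma\le-t)\le e^{-\mathcal I(t)},\qquad \mathbb P(\deg\sigma=k)\ge c\,\mu^{-1/2}e^{-\mathcal I(\mu-k)},$$
with an absolute constant $c>0$.

**(B5)** Let $0\le t<t'\le\mu$ and $y>0$. If $\mathcal I(t')\le d\ell$ and $\mathcal I(t')-\mathcal I(t)\ge y\ell$, then $t'-t\ge c_0y^2T$.

To prove this, put $\varphi(x)=-\log(1-x)$. Differentiation gives $s/\mu\le\mathcal I'(s)\le\varphi(s/\mu)/\kappa$. The lower bound yields $t'\le\sqrt{2d}\,T$. By convexity, $\varphi(s/\mu)\le(t'/\mu)\varphi(s/t')$ for $s<t'$. Since $\int_0^1\varphi^2=2$, Cauchy–Schwarz gives
$$y^2\ell^2\le(t'-t)\,\frac{2t'^3}{\kappa^2\mu^2},$$
which proves the claim.

## 3. The ridges of low degree

**Lemma 5.** Fix $0<\varepsilon<1$, put $\theta=\varepsilon^2/1000$, and define $p_0$ by $(1-p_0)^m=n^{-d+\theta}$. There is a constant $\eta>0$ such that the following holds w.h.p.

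The complex $Y_{p_0}$ has at least $n^{\theta/2}$ ridges of degree $0$. For every $p\in[p_0,1-\kappa]$ there are a set $S$ of ridges and a number $u\ge c_0T$ with these properties.

- **(S1)** $\|V\|\le C_0T$ and $\|W\|\le C_0\sqrt\mu$.
- **(S2)** $V_\tau\ge-u$ for all $\tau\notin S$, and at least $n^{\theta/2}$ ridges satisfy $V_\sigma\le-u-\eta T$.
- **(S3)** $|S|\le n^{4\theta}$, and the members of $S$ are pairwise disjoint. If $p\le n^{-1/2}$, no cell of $Y_p$ lies in the union of two members. If $\mu\le\ell^2$, distinct members are at distance greater than $7$.
- **(S4)** For each $\sigma\in S$, we have $\sum_{\tau:\,|V_\tau|>\varepsilon T}W_{\sigma\tau}^2\le\mu n^{-\theta}$.

*Proof.* The assertion about $Y_{p_0}$ follows from (B2). Note that $\mu\ge\ell$ and $\mathcal I(\mu)\ge(d-\theta)\ell$ for $p\ge p_0$. Put $\eta=\min(c_0\theta^2/3,\ \varepsilon/4)$.

**Step 1: a single time $q\in[p_0,1-\kappa]$.** In this step all quantities refer to $Y_q$. Define $t_1<t_2<t_3$ by
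$$\mathcal I(t_1)=(d-3\theta)\ell,\qquad\mathcal I(t_2)=(d-2\theta)\ell,\qquad\mathcal I(t_3)=(d-\theta)\ell.$$
By (B5), $t_1\ge c_0T$, and both gaps $t_2-t_1$ and $t_3-t_2$ are at least $3\eta T$. Let $S=\{\sigma:V_\sigma\le-t_1\}$, so that $\mathbb P(\sigma\in S)\le n^{-d+3\theta}$. We claim that each of the following statements fails with probability $O(n^{-\theta})$.

*(i) At least $n^{\theta/2}$ ridges have $V_\sigma\le-t_2$.*

Sum the lower bound in (B4) over $k\in[\mu-t_3,\mu-t_2]$. Since $T/\sqrt\mu\to\infty$, this gives $\mathbb P(V_\sigma\le-t_2)\ge n^{-d+\theta}$. Apply (B2).

*(ii) Property (S3) holds, even with $2n^{-1/2}$ and $2\ell^2$ as its thresholds.*

The bound on $|S|$ is Markov's inequality. By (B1), a given pair of ridges lies in $S$ with probability $O(n^{-2d+6\theta})$. There are $O(n^{2d-1})$ intersecting pairs, which gives disjointness.

The event that a given pair lies in $S$ is decreasing. By Harris's inequality, it is negatively correlated with every increasing event. Hence the expected number of pairs in $S$ whose union contains a cell of $Y_q$ is $O(n^{6\theta}q)$.

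If $\mu\le2\ell^2$, then by (B3) all degrees are $O(\ell^2)$ except with probability $n^{-d}$. A ball of radius $7$ therefore has expected size $O(\ell^{14})$. By Harris's inequality again, the expected number of pairs in $S$ at distance at most $7$ is $O(\ell^{14}n^{-d+6\theta})$.

*(iii) The following sum is at most $\mu n^{-\theta}/2$:*
$$\Xi=\sum_{\sigma\in S}\ \sum_{\tau:\,|\sigma\cap\tau|=d-1}\big(\mathbf 1_{\sigma\cup\tau\in Y_q}+q^2\big)\,\mathbf 1_{|V_\tau|>\varepsilon T/2}.$$

Condition on the states of the cells containing $\sigma$. Each $V_\tau$ in the inner sum is then within $1$ of a centred $\mathrm{Bin}(m-1,q)$ variable. By (B3) with $y=\varepsilon/4$ and $z=y/6$, the event $|V_\tau|>\varepsilon T/2$ has conditional probability at most $2n^{-\varepsilon^2/192}\le2n^{-5\theta}$. When $\sigma\in S$, the weights in the inner sum total at most $2d\mu$. Thus $\mathbb E\Xi=O(\mu n^{-2\theta})$, and Markov's inequality applies.

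**Step 2: all times.** Choose $p_0<p_1<\dots<p_M=1-\kappa$ with $p_i\le(1+1/\ell)p_{i-1}$ and $M=O(\ell^2)$. W.h.p. (i)–(iii) hold at every $q=p_i$. We claim that w.h.p. (S1) holds for all $p\in[p_0,1-\kappa]$, and that
$$\|V(p)-V(p_i)\|\le\eta\,T(p_i)\qquad\text{for all }i\text{ and all }p\in[p_{i-1},p_i]. \tag{6}$$

Refine the $p_i$ to a grid of $O(n^{2d+3})$ points with mesh at most $n^{-2d-3}$. W.h.p. no grid interval contains two labels. Then each $Y_p$ equals the complex at a neighbouring grid point, and the corresponding matrices $V,W$ differ by $o(1)$ in norm. So it suffices to prove the claims at each grid point, with a factor $2$ to spare and failure probability $O(n^{-2d-4})$.

The bound on $V$ follows from (B3) with $z=1$ and $y$ large. For (6), each degree increment is binomial with mean at most $\mu(p_i)/\ell$. Apply (B3) with $y=\eta/2$ and $z$ large.

For $W$ we use [11, Theorem 5.2]. It states that for all $c,r>0$ there is $C$ such that, when $np\ge c\log n$, the centred adjacency matrix of $G(n,p)$ has norm at most $C\sqrt{np}$ with probability at least $1-n^{-r}$.

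For a $(d-1)$-set $\chi$, let $W^\chi$ be the principal submatrix of $W$ on the ridges containing $\chi$. If these ridges are oriented as $[v,\chi]$, then $-W^\chi$ is the centred adjacency matrix of the link of $\chi$. This link is distributed as $G(n-d+1,p)$. Each nonzero entry of $W$ lies in exactly one $W^\chi$, and each ridge contains $d$ sets $\chi$. Summing quadratic forms gives $\|W\|\le d\max_\chi\|W^\chi\|$. A union bound completes the proof of the claim.

Finally, for $p\in[p_{i-1},p_i]$, take the set $S$ defined at $q=p_i$, and put $u=t_1(q)+\eta T(q)$. Then (S2) follows from (i) and (6). Property (S3) follows from (ii), since $Y_p\subseteq Y_q$. Property (S4) follows from (iii), because $W_{\sigma\tau}(p)^2\le\mathbf 1_{\sigma\cup\tau\in Y_q}+q^2$, and because by (6) the inequality $|V_\tau(p)|>\varepsilon T(p)$ implies $|V_\tau(q)|>\varepsilon T(q)/2$. ∎

## 4. Proof of Theorem 1

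Fix a small $\varepsilon>0$ and work on the event of Lemma 5. For $p\le p_0$ we have $\delta_j=0$ for all $j\le J$.

### The Cheeger constant

If a partition has $d$ singleton parts, forming a ridge $\sigma$, its ratio is $n\deg\sigma/m$. This settles the case $\delta=0$. For $\delta\ge1$ we have $p\ge p_0$, and it remains to show that every other partition has ratio greater than $n\delta/m$.

Given a partition, put $\Pi=\prod_i|A_i|$ and consider the test cycle
$$f=\sum_{(a_0,\dots,a_d)\in A_0\times\dots\times A_d}\partial[a_0,\dots,a_d]\in\mathcal Z.$$
It is supported on the $d+1$ disjoint boxes of ridges $\prod_{j\ne i}A_j$, and $|f|=|A_i|$ on the $i$th box. Hence $\|f\|^2=n\Pi$.

Each of the $\Pi$ cells with one vertex in each part satisfies $|\langle f,b_\rho\rangle|=\sum_i|A_i|=n$. By (4), the sum of $\langle f,b_\rho\rangle^2$ over all cells is $n^2\Pi$, so all other cells contribute zero. The ratio of the partition therefore equals
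$$\frac{\langle Lf,f\rangle}{\|f\|^2}=np+\frac{\langle(V+W)f,f\rangle}{\|f\|^2}.$$

Suppose at least two parts have size at least $2$. Then every box has a side of length at least $2$. Split the box into lines in that direction. Ridges on one line share $d-1\ge1$ vertices, so by (S3) each line contains at most one member of $S$. Thus at least half of $\|f\|^2$ is carried by ridges outside $S$.

We have $V_\sigma\ge\delta-\mu$ everywhere. By (S2), $V_\sigma\ge\delta-\mu+\eta T$ outside $S$. So the ratio is at least
$$\delta+\eta T/2-C_0\sqrt\mu>\delta+d\ge n\delta/m.$$
This proves (a).

### The eigenvalues

Suppose $\delta_j=0$. The coordinate vectors of $j$ ridges of degree $0$ span a subspace of $\ker L$. By (5), $P$ is injective on this subspace. Since $LP=L$, we get $\lambda_j=0$.

Now suppose $\delta_j\ge1$, so that $p\ge p_0$. By (S3), $W$ vanishes on $S\times S$. Write
$$X=\begin{pmatrix}V_S&B^{\mathsf T}\\B&H\end{pmatrix},\qquad H=V_{S^c}+W'.$$
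Let $u+\eta T\le x\le2C_0T$. By (S1) and (S2), $H+x\succeq\eta T/2$. Define
$$\Sigma(x)=B^{\mathsf T}(H+x)^{-1}B,\qquad F(x)=V_S+x-\Sigma(x).$$
The matrix $X+x$ is congruent to $F(x)\oplus(H+x)$. Consequently, for $j\le|S|$,
$$\text{the $j$th smallest eigenvalues of $X+x$ and $F(x)$ have the same sign.} \tag{7}$$

Put $R=(V_{S^c}+x)^{-1}$, so that $\|R\|\le1/(\eta T)$. The resolvent identity gives
$$\|(H+x)^{-1}-R\|=O(\sqrt\mu/T^2)=o(1/x).$$
Hence $\Sigma(x)$ lies between the matrices $B^{\mathsf T}(R\pm\varepsilon/x)B$ in the positive semidefinite order. We estimate their entries.

*Off-diagonal entries.* Let $\sigma\ne\sigma'$ belong to $S$. They are disjoint. So a ridge $\tau$ can share $d-1$ vertices with both only if $d=2$, and then there are four such $\tau$, all inside $\sigma\cup\sigma'$.

If $p\le n^{-1/2}$, then (S3) gives $|W_{\sigma\tau}W_{\tau\sigma'}|=p^2$ for these $\tau$. Otherwise this product is at most $1\le n^{1/2}p$. The off-diagonal part therefore has norm $O(|S|n^{1/2}p/T)=O(\mu n^{-\theta}/T)$.

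*Diagonal entries.* The column of $B$ indexed by $\sigma$ has squared norm $D(\deg\sigma)$, where
$$D(y)=d\big(y(1-p)^2+(m-y)p^2\big)=d(1-p)y+dp(\mu-y).$$
If $|V_\tau|\le\varepsilon T$ and $\varepsilon\le c_0/2$, then $|R_{\tau\tau}-1/x|\le2\varepsilon/(c_0x)$. By (S4), the remaining $\tau$ contribute an error $O(\mu n^{-\theta}/T)$.

Together, with $C_1=1+2/c_0$, these estimates give
$$\operatorname{diag}\big(\psi_-(\deg\sigma)\big)\preceq F(x)\preceq\operatorname{diag}\big(\psi_+(\deg\sigma)\big), \tag{8}$$
where
$$\psi_\pm(y)=y-\mu+x-\frac{D(y)}x\pm\frac{C_1\varepsilon D(y)+\mu n^{-\theta/2}}x.$$
Both functions are increasing, since $|D'|\le d$ and $x\to\infty$.

Put $k=\delta_j$ and $t=\mu-k$. By (S1) and (S2), we have $u+\eta T\le t\le C_0T$, and the $j$ smallest degrees are attained in $S$. By the min–max principle, the $j$th smallest eigenvalue of $F(x)$ lies in $[\psi_-(k),\psi_+(k)]$.

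Either $\mu\le4C_0^2\ell$, or $k\ge\mu-C_0T\ge\mu/2$. In both cases $\mu=O(k\ell)$. It follows that
$$\mu n^{-\theta/2}=o(k),\qquad pt=O(k\ell T/m)=o(k).$$
Set $g=d(1-p)k/t$. Then $g=O(T/\ell)=o(t)$ and $dp=o(g)$. For $x=t+sg$ with $0\le s\le2$, we obtain
$$\psi_\pm(k)=g\,\big(s-1\pm C_1\varepsilon+o(1)\big).$$

Apply (7) at $s=1\pm2C_1\varepsilon$. The $j$th smallest eigenvalue of $X$ is then within $2C_1\varepsilon g$ of $-t-g$. Since $np-t=k+dp$, this gives
$$|\lambda_j-(k-g)|\le3C_1\varepsilon g.$$
As $\varepsilon$ is arbitrarily small and $C_1$ does not depend on it, (b) follows. ∎

## 5. Proof of Theorem 2

Take $\kappa=1/2$. Now $\mu$ and $T$ are both of order $\ell$.

Let $k_1$ be the least $k$ with $\nu_{\le k}\ge\ell$. Since $\nu_0=O(1)$ and $\nu_k/\nu_{k-1}=O(\ell)$, we have $\nu_{\le k_1}=O(\ell^2)$. In particular $k_1<\mu$. By (B2), $\delta\le k_1$ w.h.p.

### Step 1: neighbourhoods of low-degree ridges

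**Lemma 6.** Fix $r$. Condition on the degrees of $r$ pairwise disjoint ridges, called roots, each degree being at most $k_1$. Explore, in breadth-first order, the cells of $Y_p$ containing the ridges at distance at most $2$ from the roots. There is a coupling under which, except with probability $n^{-1+o(1)}$:

- every discovered cell brings a new vertex;
- the numbers $\deg\tau-1$, for the successive ridges $\tau$ at distance $1$ or $2$, equal independent Poisson($\mu$) variables.

*Proof.* No cell contains two roots. So the vertices that complete the roots to cells form independent uniform sets of the prescribed sizes. Except with probability $O(\ell^2/n)$, these sets are disjoint from each other and from the roots.

Suppose the exploration has succeeded so far. Let $\Gamma$ be the set of vertices seen, and let $\tau$ be the next ridge to be processed. Because every cell has brought a new vertex, exactly one discovered cell contains $\tau$.

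The unexamined cells $\tau\cup\{v\}$ with $v\in\Gamma$ are all absent, except with probability at most $|\Gamma|p$. A cell $\tau\cup\{v\}$ with $v\notin\Gamma$ is unexamined, since $\tau$ is its only ridge inside $\Gamma$. The number of these cells that are present is $\mathrm{Bin}(n-|\Gamma|,p)$. This is within total variation distance $O(np^2+|\Gamma|p)$ of Poisson($\mu$).

Abort if a Poisson variable exceeds $\ell^2$, which has probability $O(n^{-2})$ at each step. Then $|\Gamma|$ and the number of steps are $\ell^{O(1)}$. Summing the errors proves the lemma. ∎

Put $\zeta_\tau=\deg\tau-1-\mu$ and $\omega=\ell^{1/12}$. Call a ridge $\sigma$ of degree $k\ge1$ *regular* if:

- every cell in its exploration brings a new vertex;
- $|\zeta_\tau|\le\omega\sqrt\ell$ for every $\tau$ at distance $1$ or $2$ from $\sigma$;
- $\big|\sum_{\tau\sim\sigma}\zeta_\tau\big|\le\omega\sqrt{k\ell}$ and $\big|\sum_{\tau\sim\sigma}(\zeta_\tau^2-\mu)\big|\le\omega\ell\sqrt k$.

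In the Poisson model, every fixed moment of $\zeta_\tau/\sqrt\ell$ is bounded. The two sums have $dk$ independent centred terms. After division by $\sqrt{k\ell}$ and $\ell\sqrt k$ respectively, they too have bounded moments of every fixed order.

Apply Markov's inequality with a sufficiently high moment, and take a union bound over the $\ell^{O(1)}$ conditions. A ridge conditioned to have degree $k\in[1,k_1]$ is then regular with probability $1-O(\ell^{-3})$. Since $\nu_{\le k_1}=O(\ell^2)$, w.h.p. every ridge with degree in $[1,k_1]$ is regular.

Work on this event and on that of Lemma 5, with $\varepsilon$ small in terms of $d$ and $K$. Assume $1\le k:=\delta\le k_1$. Put $t=\mu-k$, which is of order $\ell$ by (S2). We keep the notation of Section 4.

### Step 2: the Schur complement is diagonal up to $O(\ell^{-3})$

Let $W_0$ be the off-diagonal part of $L$, that is, the signed adjacency matrix of the ridges. Then $W-W_0=npQ-dpI$. By (5),
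$$\|(W-W_0)f\|=O(\ell n^{-1/4})\|f\|\qquad\text{if }|\operatorname{supp}f|\le n^{1/2}.$$
Applying $W_0$ multiplies the size of a support by $O(\ell)$, and $|S|\le n^{4\theta}$.

Consider a product of boundedly many factors, each a block of $W$ or a diagonal matrix of norm $O(\ell)$, applied to a unit vector supported on $S$. Replacing $W$ by $W_0$ one factor at a time, from right to left, changes the result by $O(n^{-1/5})$.

Since $\|RW'\|=O(\ell^{-1/2})$ and $\|B\|^2=O(\ell)$, the Neumann series gives
$$\Sigma(x)=\sum_{i=0}^5B^{\mathsf T}(-RW')^iRB+O(\ell^{-3})$$
in operator norm. After $W$ is replaced by $W_0$, each entry of the sum involves only walks of length at most $7$. By (S3), the off-diagonal entries then vanish. Hence $F(x)$ differs from its diagonal by $O(\ell^{-3})$ in norm.

### Step 3: the diagonal entries

Let $\sigma$ have degree $k$, and let $w$ be its column of $B$. We use the exact identity
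$$\Sigma_{\sigma\sigma}(x)=\frac{\|w\|^2}x-\frac{\langle w,Hw\rangle}{x^2}+\frac{\|Hw\|^2}{x^3}-\frac{\langle Hw,(H+x)^{-1}H^2w\rangle}{x^3}. \tag{9}$$
By Step 2, we may compute $w$, $Hw$ and $H^2w$ with $W_0$ in place of $W$. By (S3), all ridges at distance $1$ or $2$ from $\sigma$ lie outside $S$.

The vector $w$ has entries $\pm1$ on the $dk$ neighbours of $\sigma$. Within a cell $\rho\supset\sigma$ we have $w_\tau=b_\rho(\sigma)b_\rho(\tau)$ and $(W_0)_{\tau\tau'}=b_\rho(\tau)b_\rho(\tau')$. Regularity therefore gives
$$(Hw)_\tau=(V_\tau+d-1)w_\tau=(\zeta_\tau+d)w_\tau\qquad(\tau\sim\sigma).$$
The other nonzero entries of $Hw$ are $\pm1$. They sit on the $d\sum_{\tau\sim\sigma}(\mu+\zeta_\tau)$ ridges at distance $2$.

With $G=\sum_{\tau\sim\sigma}\zeta_\tau$, it follows that
$$\|w\|^2=dk,\qquad\langle w,Hw\rangle=G+d^2k,$$
$$\|Hw\|^2=\sum_{\tau\sim\sigma}(\zeta_\tau+d)^2+d^2k\mu+dG=d(d+1)k\mu+O(\omega\ell\sqrt k).$$
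Regularity and (S1) also give $\|H^2w\|=O(\omega\sqrt\ell)\|Hw\|$. So the last term of (9) is $O(\omega^2k\ell^{-5/2})$.

Put $\mathcal E=\omega^2\sqrt k\,\ell^{-2}$, which is of order $\gamma_k\ell^{-1/3}$. Since $k=O(\ell)$,
$$\Sigma_{\sigma\sigma}(x)=\frac{dk}x-\frac{G+d^2k}{x^2}+\frac{d(d+1)k\mu}{x^3}+O(\mathcal E).$$

Take $x=t+dk/t+s$ with $|s|\le\omega^2\gamma_k=o(k/\ell)$. Then $dk/x=dk/t-d^2k^2/t^3+O(\mathcal E)$. In the other two terms, replacing $x$ by $t$ costs $O(\mathcal E)$. Using $k+t=\mu$, we get
$$\begin{aligned}F_{\sigma\sigma}(x)&=s+\frac{d^2k^2}{t^3}+\frac{G+d^2k}{t^2}-\frac{d(d+1)k\mu}{t^3}+O(\mathcal E)\\&=s+\gamma_kZ_\sigma-\frac{dk\mu}{t^3}+O(\mathcal E).\end{aligned}$$

If instead $\sigma\in S$ has degree greater than $k$, then (8) gives
$$F_{\sigma\sigma}(x)\ge\psi_-(k+1)=1-C_1\varepsilon\,dk/t-o(1)\ge\tfrac12.$$
Here we used $k/t\le\sqrt K/c_0$ and the choice of $\varepsilon$.

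By Step 2, the smallest eigenvalue of $F(x)$ is therefore $s-s_0+O(\mathcal E)$, where
$$s_0=\frac{dk\mu}{t^3}-\gamma_k\min_{\deg\sigma=k}Z_\sigma=O(\omega\gamma_k).$$
Apply (7) at $s=s_0\pm C\mathcal E$, with $C$ a large constant. This gives
$$\lambda=np-t-dk/t-s_0+O(\mathcal E).$$
Since $np-t=k+dp$ and $dp=O(\mathcal E)$, this is (2).

### Step 4: the law

For $k>k_1$, both sides of (3) are $o(1)$. So let $1\le k\le k_1$.

For $y\in[-\infty,\infty)$, let $M_y$ count the ridges that either have degree less than $k$, or have degree $k$ and $Z_\sigma\le y$. Let $\Phi_k$ be the distribution function of a standardized Poisson($dk\mu$) variable, and put $\vartheta=\nu_{<k}+\nu_k\Phi_k(y)$.

For fixed $r$, the $r$th factorial moment of $M_y$ is $\vartheta^r+O(n^{-1/2})$, uniformly in $k$ and $y$. Indeed, a fraction $1-O(1/n)$ of the $r$-tuples consist of pairwise disjoint ridges. For these the degrees are independent, and Lemma 6 applies. By (B1), the other tuples contribute $O(\ell^{2r}/n)$.

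It follows that $\mathbb P(M_y=0)=e^{-\vartheta}+o(1)$ uniformly. To see this, use the method of moments along subsequences where $\vartheta$ converges, and Chebyshev's inequality where $\vartheta\to\infty$. Subtracting this probability from $\mathbb P(M_{-\infty}=0)$ gives
$$\mathbb P\Big(\delta=k,\ \min_{\deg\sigma=k}Z_\sigma\le y\Big)=e^{-\nu_{<k}}\big(1-e^{-\nu_k\Phi_k(y)}\big)+o(1).$$

Since $dk\mu\ge\ell$, Cramér's moderate deviation estimate for the Poisson law gives
$$\Phi_k\big(y+O(\ell^{-1/3})\big)=(1+o(1))\Phi(y)$$
uniformly for $|y|\le\log\ell$. Also, $e^{-(1+o(1))z}=e^{-z}+o(1)$ uniformly in $z\ge0$. Thus (2) implies (3) for $|y|\le\log\ell$.

The remaining $y$ follow by monotonicity. We use that $\nu_k\Phi(-\log\ell)\to0$, that $\Phi(\log\ell)\to1$, and that the previous estimate with $y\to\infty$ gives $\mathbb P(\delta=k)=e^{-\nu_{<k}}(1-e^{-\nu_k})+o(1)$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

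*Proof of Theorem 3.* For $t=O(T)=o(\mu)$ we have $\mathcal I(t)\sim t^2/(2\mu(1-p))$. Use (B4), summing its lower bound over $\lceil\sqrt\mu\rceil$ consecutive values. For bounded $y>0$ this gives
$$\mathbb P(V_\sigma\le-yT)=n^{-y^2/(2(1-p))+o(1)}.$$
Hence
$$\mu-k_0\sim\sqrt{2d(1-p)}\,T=\beta\mu(1-p). \tag{10}$$

Note that $\beta\to0$ and $1/\beta=o(T)$. The ratio
$$\frac{\nu_{k-1}}{\nu_k}=1-\frac{\mu+p-k}{(m-k+1)p}$$
is increasing in $k$. By (10), it equals $1-(1+o(1))\beta$ for $k=k_0+O(1/\beta)$. Thus $\nu_{\le k}\sim\nu_k/\beta$ in this range. It follows that $\nu_{\le k_0}\to1$, and then that $\nu_{\le k_0+x/\beta}\to e^x$ for each fixed $x$.

Count the points $\beta(\deg\sigma-k_0)$ in finitely many disjoint intervals that are bounded above. Disjoint ridges have independent degrees. By (B1), tuples that are not pairwise disjoint contribute $O(1/n)$ to each joint factorial moment. So these moments converge to those of a Poisson process of intensity $e^x\,\mathrm dx$, and $(\beta(\delta_j-k_0))_{j\le r}$ converges to its $r$ lowest points.

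By Theorem 1(b) and (10), $\beta(\delta_j-\lambda_j)\to d$ in probability for each fixed $j$. Shifting the process by $-d$ proves the theorem. ∎

*Proof of Corollary 4.* (i) For integers $k=anp+s$ with $|s|\le\sqrt\ell$, Stirling's formula gives $\nu_k\asymp\ell^{-1/2}a^{-s}$. For $i\le k$ we have $\nu_{i-1}/\nu_i\le a+o(1)$, so $\nu_{\le k}\asymp\nu_k$. Markov's inequality and (B2) now give the formula for $\delta$. Theorem 1 gives $h-\delta\to0$ and $\delta-\lambda\to da/(1-a)$ in probability.

(ii) For small fixed $c>0$, we have $\nu_0\to\infty$ at $\mu=(d-c)\ell$, and $\nu_{<k}\to0$ at $\mu=(d+c)\ell$. By (B2) and Markov's inequality, w.h.p. $\mu\sim d\ell$ at the hitting time. Theorem 1 holds at all times simultaneously, so it applies there.

(iii) Here $\nu_0\to e^{-x}$ and $\nu_1\sim d\ell e^{-x}$. By (B2), $\delta\le1$ w.h.p. By Theorem 1, the events $\lambda>0$ and $\delta=1$ agree w.h.p. Moreover,
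$$\Lambda_1=1-\frac1\ell+O(\ell^{-2}),\qquad\gamma_1=\frac{1+O(1/\ell)}{d\,\ell^{3/2}}.$$
For fixed $z$ we have $\nu_1\Phi\big(-b-z/b+O(\ell^{-1/2})\big)\to e^{-z}$. Both claims now follow from (3) with $k=1$. ∎
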